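# Baire resolvability and the logic S5 for all Čech-complete spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that every Čech-complete space without isolated points can be partitioned into continuum many sets, each nonmeager in every nonempty open set. Consequently S5, with continuum many variables, is strongly complete for the Baire algebra of every such space. This removes all cardinality and countability hypotheses from a theorem of Bezhanishvili and Fernández-Duque. We also determine the logic of the Baire algebra of an arbitrary Čech-complete space, and the exact number of pieces available in a completely metrizable space.

## 1. Introduction

A space is *crowded* if it has no isolated points. It is *Čech-complete* if it is a dense $G_\delta$ subset of a compact Hausdorff space. All completely metrizable spaces and all locally compact Hausdorff spaces are Čech-complete. Spaces are assumed nonempty. We write $\mathfrak c=2^{\aleph_0}$, and $\Delta(X)$ for the least size of a nonempty open subset of $X$.

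A set $A\subseteq X$ is *nowhere meager* if $A\cap U$ is nonmeager for every nonempty open $U$. The space $X$ is *Baire $\kappa$-resolvable* if it can be partitioned into $\kappa$ nowhere meager sets. Equivalently, it contains $\kappa$ pairwise disjoint such sets.

The *Baire algebra* $\mathbf{Baire}(X)$ of [BF] is $\wp(X)$ modulo the meager sets. The modality $\Diamond$ sends $[A]$ to the class of the set of points in all of whose neighbourhoods $A$ is nonmeager. Every Baire algebra validates S5 [BF].

Let $\mathsf{S5}^\kappa$ be S5 with $\kappa$ variables. Write $\Gamma\vdash\varphi$ if $\Box\bigwedge\Gamma_0\to\varphi$ is a theorem for some finite $\Gamma_0\subseteq\Gamma$. *Strong completeness* for an algebra means that whenever $\Gamma\nvdash\varphi$, some valuation gives the value $1$ to every member of $\Gamma$ but not to $\varphi$. For $\mathsf{S5U}$, the extension of S5 by the universal modality $\forall$, replace $\Box$ by $\forall$ in this definition and use countably many variables.

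### Previous results

Bezhanishvili and Fernández-Duque [BF, Theorem 4.15 and Corollary 5.11] proved that $X$ is Baire $\mathfrak c$-resolvable, and that $\mathsf{S5}^{\mathfrak c}$ is strongly complete for $\mathbf{Baire}(X)$, when $X$ is crowded and either

- completely metrizable and of cardinality $\mathfrak c$, or
- locally compact Hausdorff and second countable.

They also remark on an extension to second countable Čech-complete spaces. Their abstract and some later statements omit second countability in the locally compact case, but their proof uses it to bound the number of compact subsets by $\mathfrak c$.

Two other results bear on larger spaces.

- Juhász and Szentmiklóssy [JS13] proved that a compact Hausdorff space has $\kappa$ disjoint $G_\delta$-dense subsets, where $\kappa$ is the least size of a nonempty $G_\delta$ set. This gives Baire $\mathfrak c$-resolvability when no point is a $G_\delta$. It gives no splitting when the $G_\delta$ points are dense.
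- Kunen, Szymański and Tall [KST] showed that a crowded Baire space without two disjoint dense subsets has the consistency strength of a measurable cardinal. Applied to the topology generated by the open and the comeager sets, this splits every crowded $T_1$ Baire space into two nowhere meager sets, provided there is no inner model with a measurable cardinal.

### New results

All three theorems are proved in ZFC.

**Theorem A.** *Every crowded Čech-complete space is Baire $\mathfrak c$-resolvable. In particular, this holds for all crowded locally compact Hausdorff spaces and all crowded completely metrizable spaces.*

I know of no earlier ZFC proof for arbitrary crowded compact Hausdorff spaces, even with two pieces in place of $\mathfrak c$.

**Theorem B.** *A crowded completely metrizable space $X$ is Baire $\kappa$-resolvable, for a nonzero cardinal $\kappa$, if and only if $\kappa\le\Delta(X)$.*

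**Theorem C.** *Let $X$ be Čech-complete.*

1. *If $X$ is crowded, then $\mathsf{S5}^{\mathfrak c}$ and $\mathsf{S5U}$ are sound and strongly complete for $\mathbf{Baire}(X)$. If $X$ is also completely metrizable, so is $\mathsf{S5}^{\Delta(X)}$.*
2. *If $X$ is not crowded, then $\mathsf{S5}$ is not strongly complete for $\mathbf{Baire}(X)$.*
3. *The logic of $\mathbf{Baire}(X)$ is $\mathsf{S5}+(\Diamond p\to p)$ if the isolated points of $X$ are dense, and is $\mathsf{S5}$ otherwise.*

The real line shows that $\mathfrak c$ cannot be increased in Theorem A. If measurable cardinals are consistent, "Čech-complete" cannot be weakened to "normal and Baire" in Theorem A or C. Indeed, it is then consistent that there is a crowded normal Baire space in which every subset is a $G_\delta$, as Ivanyos and Székely [IS] show by modifying a construction of Shelah. The Baire algebra of that space validates $\Diamond p\to p$.

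The main work is Theorem A for compact spaces. Put
$$\Lambda=\mathfrak c^{+\mathfrak c}=\sup_{\alpha<\mathfrak c}\mathfrak c^{+\alpha}.$$
Sections 3 and 4 use forcing and pcf theory to handle spaces with at most $\Lambda$ disjoint open sets. That argument works because there are only $\mathfrak c$ cardinals between $\mathfrak c$ and $\Lambda$. Sections 5 and 6 handle the remaining spaces, where the same $\mathfrak c$ cardinals supply the $\mathfrak c$ pieces.

## 2. Preliminaries

*Compactum* means compact Hausdorff space. A sequence $(x_\xi)_{\xi<\theta}$ is *free* if $\{x_\xi:\xi<\eta\}$ and $\{x_\xi:\xi\ge\eta\}$ have disjoint closures for every $\eta<\theta$. A *$\pi$-base* is a family of nonempty open sets such that every nonempty open set contains one of them. The *$\pi$-weight* is the least size of a $\pi$-base.

We use the following published results.

**(F1)** If $\theta>\mathfrak c$ is regular, then $\{\delta<\theta:\operatorname{cf}\delta=\omega\}$ has pairwise disjoint stationary subsets $S_i$, $i<\mathfrak c$. For each $i$, each large regular $\chi$ and each $p\in H(\chi)$, there is a countable $M\prec H(\chi)$ with $p\in M$ and $\sup(M\cap\theta)\in S_i$. See [J].

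**(F2)** (Disjoint Refinement Lemma; see [BF, §4].) If $\kappa$ is infinite, any family of at most $\kappa$ sets of size $\kappa$ can be shrunk to a pairwise disjoint family of sets of size $\kappa$.

**(F3)** A compactum $K$ has $\Delta(K)$ pairwise disjoint dense subsets [C]. If $K$ is crowded, then $\Delta(K)\ge\mathfrak c$.

**(F4)** If $\theta$ is regular and uncountable, a compactum containing a free sequence of length $\theta$ contains a convergent free sequence of length $\theta$ [JS92].

The next two results are from Shelah's pcf theory [S]; see [J, Chapter 24] or [AM].

**(F5)** For a nonempty countable set $a$ of regular cardinals above $\mathfrak c$, the cardinal $\theta(a)=\max\operatorname{pcf}(a)$ exists, is regular, and is at least $\sup a$. The family
$$J(a)=\{\varnothing\}\cup\{b:\varnothing\ne b\subseteq a,\ \theta(b)<\theta(a)\}$$
is a proper ideal on $a$. There is a *scale* for $a$: a sequence $(f_\alpha)_{\alpha<\theta(a)}$ in $\prod a$ that is strictly increasing and cofinal modulo $J(a)$.

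**(F6)** Let $J$ be a proper ideal on a countable set and let $\operatorname{cf}\delta>\mathfrak c$. Every $<_J$-increasing sequence $(f_\alpha)_{\alpha<\delta}$ of ordinal-valued functions has an *exact upper bound* $g$. That is, $f_\alpha\le_J g$ for all $\alpha<\delta$, and every $h<_Jg$ satisfies $h<_Jf_\alpha$ for some $\alpha<\delta$.

### Reduction to a compact counterexample

Call a crowded compactum *bad* if none of its nonempty open subsets is Baire $\mathfrak c$-resolvable. Baire resolvability passes to open subspaces. Hence the closure of a nonempty open subset of a bad compactum is bad.

It suffices to prove that **there is no bad compactum**. Suppose this is known, and let $K$ be a crowded compactum. Applying it to $\overline U$, we see that every nonempty open $U\subseteq K$ contains a nonempty open Baire $\mathfrak c$-resolvable set. A maximal disjoint family of such sets has dense union. Combining their partitions shows that $K$ is Baire $\mathfrak c$-resolvable. Finally, a crowded Čech-complete $X$ is a dense $G_\delta$ in a crowded compactum $K$, and nowhere meager subsets of $K$ have nowhere meager traces on $X$.

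For an open subset $U$ of a compactum $K$, a *test set in $U$* is a set
$$W\cap\bigcap_{n<\omega}O_n,$$
where $W\subseteq U$ is nonempty and open and each $O_n$ is dense and open in $K$. A subset of $U$ that meets every test set in $U$ is nowhere meager in $U$.

## 3. Three properties of a bad compactum

Throughout Sections 3 and 4, $K$ is a bad compactum. The first lemma uses the classical device of colouring points by stationary sets of ordinals of countable cofinality; compare [FK].

**Lemma 1.** *If $\theta>\mathfrak c$ is regular and $(N_\alpha)_{\alpha<\theta}$ is an increasing sequence of nowhere dense subsets of $K$, then $\bigcup_\alpha N_\alpha$ is nowhere dense.*

*Proof.* We may assume the $N_\alpha$ are closed. Suppose their union is dense in a nonempty open set $U$. For $x$ in the union, let $r(x)=\min\{\alpha:x\in N_\alpha\}$. With $S_i$ as in (F1), put
$$A_i=\Big\{x\in U\cap\bigcup_\alpha N_\alpha:\ r(x)\in S_i\Big\}.$$
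These sets are disjoint. We show that each meets every test set $W\cap\bigcap_nO_n$ in $U$, contradicting badness.

Take a countable $M\prec H(\chi)$ containing the topology, $W$, $(O_n)_n$ and $(N_\alpha)_\alpha$, with $\delta=\sup(M\cap\theta)\in S_i$. Choose $\delta_n\in M\cap\theta$ cofinal in $\delta$. Starting with $W_0=W$, choose nonempty open sets $W_n\in M$ such that
$$\overline{W_{n+1}}\subseteq (W_n\cap O_n)\setminus N_{\delta_n}.$$
Each $W_n$ meets some $N_\alpha$, and by elementarity we may take $\alpha\in M$. So each $W_n$ meets $N_\delta$. By compactness there is $x\in N_\delta\cap\bigcap_nW_n$. This point lies in the test set and in no $N_{\delta_n}$. Thus $r(x)=\delta$ and $x\in A_i$. ∎

We now force with the nonempty open subsets of $K$, ordered by inclusion. Two conditions are compatible exactly when they intersect. We write $V$ for the ground model and $V[G]$ for the extension; assertions about $V[G]$ abbreviate forcing statements. The symbols $\mathfrak c$ and $\Lambda$ always denote the cardinals computed in $V$.

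**Lemma 2.** *The forcing adds no reals.*

*Proof.* This is Bernstein's argument. Suppose $U\Vdash\dot r\in2^\omega\setminus V$. For $x\in U$, put $r_x(n)=e$ if some open neighbourhood of $x$ inside $U$ forces $\dot r(n)=e$. This defines a partial function, because neighbourhoods of $x$ are compatible. By (F2), there are disjoint sets $B_i\subseteq2^\omega$, $i<\mathfrak c$, each meeting every nonempty perfect set. Let $A_i=\{x\in U:r_x\in B_i\}$.

Fix a test set $W\cap\bigcap_nO_n$ in $U$. Put $W_\varnothing=W$ and $t_\varnothing=\varnothing$. Since $\dot r$ is forced to be new, we can choose conditions $W_s$ and finite sequences $t_s$, for $s\in2^{<\omega}$, such that:

- $\overline{W_{s^\frown e}}\subseteq W_s\cap O_{|s|}$;
- $W_s\Vdash t_s\subseteq\dot r$;
- $t_{s^\frown0}$ and $t_{s^\frown1}$ are incompatible extensions of $t_s$.

The reals $\bigcup_nt_{z\restriction n}$, $z\in2^\omega$, form a perfect set. Choose $z$ so that its real is in $B_i$. Any point of the nonempty set $\bigcap_nW_{z\restriction n}$ lies in both $A_i$ and the test set. Thus $U$ is Baire $\mathfrak c$-resolvable, a contradiction. ∎

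**Lemma 3.** *Every regular cardinal $\kappa>\mathfrak c$ of $V$ remains regular in $V[G]$.*

*Proof.* Otherwise there are $\eta<\kappa$ and a condition $U$ forcing that $\dot h:\eta\to\kappa$ is increasing and cofinal. For nonempty open $W\subseteq U$ and $j<\eta$, put
$$b_j(W)=\sup\{\beta:\text{some condition }W'\subseteq W\text{ forces }\dot h(j)=\beta\}\le\kappa.$$
This is monotone in $j$ and in $W$, and
$$b_j(W\cup W')=\max\{b_j(W),b_j(W')\}.\tag{1}$$
There is a least $j(W)<\eta$ with $b_{j(W)}(W)=\kappa$. Otherwise, by the regularity of $\kappa$ in $V$, the condition $W$ would force $\dot h$ to be bounded.

For $x\in U$ define
$$b_j(x)=\min\{b_j(W):x\in W\subseteq U,\ W\text{ open}\},$$
$$\gamma(x)=\sup\{b_j(x):j<\eta,\ b_j(x)<\kappa\}<\kappa.$$
Take $S_i\subseteq\kappa$ as in (F1). We show that each of the disjoint sets $\{x\in U:\gamma(x)\in S_i\}$ meets every test set $W\cap\bigcap_nO_n$ in $U$.

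Take a countable $M\prec H(\chi)$ containing these data, including the relation "$W'\Vdash\dot h(j)=\beta$", with $\delta=\sup(M\cap\kappa)\in S_i$. Let $\delta_n\in M\cap\kappa$ be cofinal in $\delta$. Starting with $W_0=W$, choose $W_{n+1},j_n,\beta_n\in M$ such that
$$\overline{W_{n+1}}\subseteq W_n\cap O_n,\qquad W_{n+1}\Vdash\dot h(j_n)=\beta_n,\qquad\beta_n\ge\delta_n.$$
Let $j^*=\sup_nj(W_n)\le\eta$.

If $j^*=\eta$, choose any $x\in\bigcap_nW_n$. If $j^*<\eta$, consider $E=\{x\in U:b_{j^*}(x)=\kappa\}$, which is closed in $U$. Since $b_{j^*}(W_n)=\kappa$, compactness and (1) show that $E$ meets $\overline{W_n}$ for every $n\ge1$. In this case choose $x\in E\cap\bigcap_nW_n$.

In either case $x$ lies in the test set, and $b_j(x)<\kappa$ implies $j<j^*$. For such a $j$ we have $j<j(W_n)$ for some $n$, and therefore
$$b_j(x)\le\sup_{l<j(W_n)}b_l(W_n)\in M\cap\kappa.$$
Hence $\gamma(x)\le\delta$. On the other hand, $x\in W_{n+1}$ gives $b_{j_n}(x)=\beta_n\ge\delta_n$ for every $n$. So $\gamma(x)=\delta\in S_i$. This contradicts badness. ∎

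## 4. A bad compactum has many disjoint open sets

**Lemma 4.** *In $V$, let $a$ be a nonempty countable set of regular cardinals above $\mathfrak c$. Every member of $\prod a$ in $V[G]$ is pointwise bounded by a member of $(\prod a)^V$.*

*Proof.* We use induction on $\theta(a)$. Let $J=J(a)$, let $(f_\alpha)_{\alpha<\theta(a)}$ be a scale, and suppose $U\Vdash\dot g\in\prod a$.

Let $Y$ consist of those $x\in U$ such that, for every $\kappa\in a$, some neighbourhood of $x$ decides $\dot g(\kappa)$. Call the decided value $g_x(\kappa)$. By the Baire category theorem, $Y$ is dense in $U$. The sets
$$N_\alpha=\{x\in Y:g_x\le_Jf_\alpha\}$$
increase and have union $Y$. By Lemma 1, some $N_\alpha$ is dense in a nonempty open $W\subseteq U$.

By Lemma 2, we may shrink $W$ so that it forces $\{\kappa:\dot g(\kappa)>f_\alpha(\kappa)\}=b$ for some $b\in V$. Take $x\in W\cap N_\alpha$. Every neighbourhood of $x$ is compatible with $W$, so
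$$b=\{\kappa:g_x(\kappa)>f_\alpha(\kappa)\}\in J.$$
Thus $W$ forces that $f_\alpha$ bounds $\dot g$ outside $b$. If $b\ne\varnothing$, the induction hypothesis bounds $\dot g\restriction b$. Since $U$ was arbitrary, the lemma follows. ∎

The next proof adapts Shelah's analysis of characteristic functions of elementary submodels (see [AM]) to the pair $V\subseteq V[G]$.

**Lemma 5.** *Every function $t:\omega\to\Lambda$ in $V[G]$ belongs to $V$.*

*Proof.* Let $\theta=(\mathfrak c^+)^V$. Since $\theta$ remains regular and no reals are added, we have:

$(*)$ If $S\in V$ and $|S|^V\le\theta$, then every $\omega$-sequence from $S$ in $V[G]$ belongs to $V$.

Let $R$ be the set of successor cardinals of $V$ strictly between $\theta$ and $\Lambda$. It has size $\mathfrak c$ in $V$. By $(*)$, the family $\mathcal A$ of nonempty countable subsets of $R$ is the same in both models, and it too has size $\mathfrak c$ in $V$. Fix the following in $V$:

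- a scale for every $a\in\mathcal A$;
- a bijection $e_\beta:|\beta|\to\beta$ for every $\beta<\Lambda$;
- a closed unbounded set $C_\beta\subseteq\beta$ of order type $\operatorname{cf}^V\beta$ for every limit $\beta<\Lambda$.

In $V[G]$, build a continuous increasing chain $(M_i)_{i<\theta}$ of elementary submodels of a large $H(\chi)$, with $|M_i|<\theta$ and $M_i\in M_{i+1}$. Put into $M_0$ the function $t$, the sequence $(e_\beta)_\beta$ and every element of $R$. For every $a\in\mathcal A$, also put in $a$, $J(a)$, $\theta(a)$ and the chosen scale. Let $M=\bigcup_iM_i$.

For a $V$-regular cardinal $\kappa>\theta$ in $M_0$, write
$$s_i(\kappa)=\sup(M_i\cap\kappa),\qquad s(\kappa)=\sup(M\cap\kappa).$$
By Lemma 3, $s(\kappa)<\kappa$. The ordinals $s_i(\kappa)$ belong to $M$ and form a strictly increasing continuous sequence. So $M$ includes a closed unbounded subset of $s(\kappa)$, and $s(\kappa)$ has cofinality $\theta$ in $V[G]$. Its cofinality in $V$ is therefore at least $\theta$, and so remains regular by Lemma 3. Hence $\operatorname{cf}^Vs(\kappa)=\theta$.

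**Claim.** $s\restriction a\in V$ for every $a\in\mathcal A$.

We use induction on $\theta(a)$. Let $J=J(a)$, let $(f_\alpha)$ be the chosen scale, and put $\delta=s(\theta(a))$. For $\alpha\in M\cap\theta(a)$ we have $f_\alpha<s\restriction a$ pointwise. Consequently
$$f_\alpha<_Js\restriction a\quad\text{for all }\alpha<\delta.\tag{2}$$
In $V$, use (F6) to choose an exact upper bound $g$ of $(f_\alpha)_{\alpha<\delta}$. Changing $g$ on a set in $J$, we may assume it is everywhere positive. By Lemma 2, the sets
$$b=\{\kappa\in a:g(\kappa)<s(\kappa)\},\qquad b'=\{\kappa\in a:s(\kappa)<g(\kappa)\}$$
belong to $V$. We show that both belong to $J$.

Choose $i<\theta$ with $g\le s_i$ on $b$. The function $s_i\restriction a$ belongs to $M\cap\prod a$. By Lemma 4, the scale is still cofinal in $V[G]$. By elementarity, there is $\alpha\in M\cap\theta(a)$ with $s_i\restriction a<_Jf_\alpha\le_Jg$. Hence $b\in J$.

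For $b'$, we first find $h\in V$ such that $h<g$ everywhere and $s\le h$ on $b'$. In $V$, choose increasing cofinal maps $c_\kappa:\rho_\kappa\to g(\kappa)$ for $\kappa\in b'$. Here $\rho_\kappa=\operatorname{cf}^Vg(\kappa)$, taken to be $1$ for successor ordinals. Let $u(\kappa)<\rho_\kappa$ be least with $c_\kappa(u(\kappa))\ge s(\kappa)$.

The restriction of $u$ to $\{\kappa:\rho_\kappa\le\mathfrak c\}$ belongs to $V$ by $(*)$. For the remaining coordinates, apply Lemma 4 to the function
$$\rho\longmapsto\sup\{u(\kappa):\rho_\kappa=\rho\},$$
defined on the countable set of those $\rho_\kappa$ that exceed $\mathfrak c$. Its value at $\rho$ is below $\rho$ by Lemma 3. We obtain $v\in V$ with $u(\kappa)\le v(\kappa)<\rho_\kappa$ on $b'$. Put $h(\kappa)=c_\kappa(v(\kappa))$ on $b'$ and $h(\kappa)=0$ elsewhere.

By exactness and (2), $h<_Jf_\alpha<_Js\restriction a$ for some $\alpha<\delta$. Hence $b'\in J$.

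Now $s\restriction a$ agrees with $g$ outside $b\cup b'$. Its restriction to $b\cup b'$ is empty or belongs to $V$ by induction. This proves the Claim.

For $a\in\mathcal A$, let $H_a$ be the closure of the set of ordinals
$$\theta\cup\bigcup_{\kappa\in a}C_{s(\kappa)}$$
under the partial operation $(\beta,\xi)\mapsto e_\beta(\xi)$. By the Claim, $H_a\in V$, and $|H_a|^V=\theta$. The directed union $H=\bigcup_{a\in\mathcal A}H_a$ is closed under the same operation.

We prove $M\cap\kappa\subseteq H$ by induction on the $V$-cardinals $\kappa\in[\theta,\Lambda]$. The initial and limit steps are immediate. Let $\kappa=\rho^+\in R$ and $\gamma\in M\cap\kappa$. Both $M$ and $C_{s(\kappa)}$ include closed unbounded subsets of $s(\kappa)$, which has uncountable cofinality in $V[G]$. So there is $\beta\in M\cap C_{s(\kappa)}$ above $\gamma$. Then $\beta\in H$ and $e_\beta^{-1}(\gamma)\in M\cap\rho\subseteq H$. Hence $\gamma\in H$.

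In particular, $\operatorname{ran}t\subseteq H$. Since $\mathcal A$ is closed under countable unions in $V[G]$, we have $\operatorname{ran}t\subseteq H_a$ for a single $a$. By $(*)$, $t\in V$. ∎

**Proposition 6.** *A bad compactum has a family of more than $\Lambda$ pairwise disjoint nonempty open sets.*

*Proof.* Suppose not, and let $O_n$, $n<\omega$, be dense open sets. Choose a maximal disjoint family $\mathcal W_n$ of nonempty open sets whose closures lie in $O_n$. It is a maximal antichain of size at most $\Lambda$.

By Lemma 5, the sequence of members selected by $G$ from the $\mathcal W_n$ belongs to $V$. Thus every condition has an extension $W$ for which there is a sequence $(W_n)_n\in\prod_n\mathcal W_n$ in $V$ with $W\Vdash W_n\in G$ for all $n$. Then $W\subseteq\overline{W_n}\subseteq O_n$ for all $n$.

So $\bigcap_nO_n$ has dense interior. It follows that all meager sets are nowhere dense, and hence that all dense sets are nowhere meager. By (F3), $K$ is Baire $\mathfrak c$-resolvable, a contradiction. ∎

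## 5. A colouring that detects long free sequences

No further forcing is used. For $\alpha<\mathfrak c$ put $\theta_\alpha=\mathfrak c^{+(\alpha+1)}$. These are successor cardinals between $\mathfrak c$ and $\Lambda$.

**Proposition 7.** *Every compactum $K$ has pairwise disjoint subsets $D_\alpha$, $\alpha<\mathfrak c$, with the following property. If a $G_\delta$ set $Y\subseteq K$ includes a compact set containing a free sequence of length $\theta_\alpha$, then $Y\cap D_\alpha\ne\varnothing$.*

*Proof.* Call a sequence *long* if it is injective and its length is a successor cardinal above $\mathfrak c$. A long sequence converging to a point of a $G_\delta$ set is eventually in that set.

For $A\subseteq K$, let $A^\sharp$ be the set of points of $A$ that are limits of long sequences in $A$. Put $K_0=K$ and $K_{\alpha+1}=K_\alpha^\sharp$, and take intersections at limit ordinals. The eventual value $P$ satisfies $P^\sharp=P$ and includes every set $A$ with $A^\sharp=A$.

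**Step 1.** *There are disjoint sets $P_\alpha\subseteq P$, $\alpha<\mathfrak c$, each of which meets every $G_\delta$ set that meets $P$.*

This is a form of Pytkeev's resolvability theorem [P]. We include a proof.

For $y\in P$, fix a long sequence $S_y$ in $P$ converging to $y$, and let $\ell(y)$ be its length. Call $T\subseteq P$ *stable* if it includes a tail of $S_y$ for every $y\in T$. The stable sets form a topology on $P$, and the trace on $P$ of any $G_\delta$ set is stable.

Every nonempty stable set has a nonempty stable subset $T$ all of whose nonempty stable subsets have size $|T|$. Take a maximal disjoint family of such sets $T$. Every nonempty stable set meets one of them. So it suffices to find, inside each such $T$, $\mathfrak c$ disjoint sets that meet all its nonempty stable subsets.

Write $T=\{y_j:j<\kappa\}$, where $\kappa=|T|>\mathfrak c$. Discarding initial segments, assume $S_y\subseteq T$ for $y\in T$. Put $\mu_j=\max\{|j|,\mathfrak c\}<\kappa$. Let $E_j$ be the smallest set that contains $y_j$ and includes $S_z$ whenever it contains a point $z$ with $\ell(z)\le\mu_j$. Then $|E_j|\le\mu_j$. Put
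$$Z_j=\{z\in E_j:\ell(z)>\mu_j\},\qquad Z=\bigcup_{j<\kappa}Z_j.$$

Every nonempty stable $T'\subseteq T$ meets $Z$. Indeed, take $y_j\in T'$. If $T'$ missed $Z_j$, then $T'\cap E_j$ would be a nonempty stable subset of $T$ of size less than $\kappa$.

Also, for every cardinal $\rho\ge\mathfrak c$,
$$|\{z\in Z:\ell(z)\le\rho\}|\le\rho.\tag{3}$$
This holds because such points come only from sets $Z_j$ with $\mu_j<\rho$.

We now choose pairwise disjoint sets $S_z^*\subseteq S_z$ of size $\ell(z)$, for $z\in Z$, by recursion on the length. At length $\rho^+$, the sets already chosen have union of size at most $\rho$, by (3). There are at most $\rho^+$ sequences to treat, again by (3). Remove the used points from them and apply (F2).

Split each $S_z^*$ into $\mathfrak c$ pieces of size $\ell(z)$. Each piece meets every tail of $S_z$. For each $\alpha<\mathfrak c$, the union of the $\alpha$-th pieces therefore meets every nonempty stable subset of $T$. This proves Step 1.

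**Step 2.** *A compact set $C\subseteq K$ containing a free sequence of length $\theta_\alpha$ meets $K_\alpha$.*

We use induction on $\alpha<\mathfrak c$. By (F4), $C$ contains a free sequence of length $\theta_\alpha$ converging to some $x\in C$.

Given $\beta<\alpha$, cut this sequence into $\theta_\alpha$ consecutive blocks of length $\theta_\beta$. By freeness, the closures of the blocks are pairwise disjoint. By induction, each closure contains a point of $K_\beta$. These points form a long sequence in $K_\beta$. It converges to $x$, because $x$ has a base of closed neighbourhoods.

Thus $x\in K_\beta$ implies $x\in K_{\beta+1}$ for every $\beta<\alpha$. It follows that $x\in K_\alpha$.

**Step 3.** Put $D_\alpha=(K_\alpha\setminus K_{\alpha+1})\cup P_\alpha$. These sets are pairwise disjoint.

Let $Y$ be as in the statement. By Step 2, $Y\cap K_\alpha\ne\varnothing$. If $Y$ meets $K_\alpha\setminus K_{\alpha+1}$, we are done. Otherwise each point of $Y\cap K_\alpha$ is the limit of a long sequence in $K_\alpha$, and a tail of that sequence lies in $Y$. Hence $(Y\cap K_\alpha)^\sharp=Y\cap K_\alpha$. So $Y$ meets $P$, and by Step 1 it meets $P_\alpha$. ∎

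## 6. Proof of Theorem A

Suppose $K$ is a bad compactum. Pass to the closure of a nonempty open set of least $\pi$-weight. Then all nonempty open subsets of $K$ have the same $\pi$-weight, which we denote by $\pi$. By Proposition 6, $\pi>\Lambda$. There are two cases.

### Case 1. For every infinite $\tau<\pi$, every nonempty open set has $\tau^+$ disjoint nonempty open subsets.

In this case every set of size less than $\pi$ is nowhere dense. There is a dense set of size $\pi$, and it is an increasing union of $\operatorname{cf}\pi$ smaller sets. By Lemma 1, $\operatorname{cf}\pi\le\mathfrak c$.

Every family $(U_\xi)_{\xi<\tau}$ of nonempty open sets, with $\tau<\pi$ infinite, can be shrunk to a disjoint family of nonempty open sets. This is the Balcar–Vojtáš lemma [BV], whose proof we recall.

Take $\tau^+$ disjoint nonempty open subsets of one $U_\xi$ that has not yet been shrunk. For each unshrunk $U_\eta$ that meets at most $\tau$ of them, discard those that it meets. At most $\tau$ sets are discarded. Each unshrunk $U_\eta$ now meets either none or $\tau^+$ of the remaining sets. Shrink those of the second kind, which include $U_\xi$, by intersecting them with distinct remaining sets that they meet. Those of the first kind are disjoint from all the sets just produced. Repeat transfinitely until every $U_\xi$ has been shrunk.

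Split a $\pi$-base of size $\pi$ into $\operatorname{cf}\pi$ smaller families and shrink each in this way. We obtain a $\pi$-base $\mathcal Q$ such that every point lies in at most $\mathfrak c$ of its members.

For each $Q\in\mathcal Q$, choose disjoint nonempty open sets $Q_\xi\subseteq Q$, $\xi<\mathfrak c^+$. The sets $O_\xi=\bigcup_{Q\in\mathcal Q}Q_\xi$ are dense and open, and each point lies in at most $\mathfrak c$ of them. Therefore the nowhere dense sets
$$K\setminus\bigcup_{\alpha\le\xi<\mathfrak c^+}O_\xi\qquad(\alpha<\mathfrak c^+)$$
increase and cover $K$. This contradicts Lemma 1.

### Case 2. For some infinite $\tau<\pi$, some nonempty open set has no $\tau^+$ disjoint nonempty open subsets.

Replace $K$ by the closure of that open set. It is still bad, its nonempty open subsets still have $\pi$-weight $\pi$, and every disjoint family of nonempty open sets now has size at most $\tau$.

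Fix $\alpha<\mathfrak c$, put $\theta=\theta_\alpha<\pi$, and let $Y=W\cap\bigcap_nO_n$ be a test set in $K$. We show that $Y$ includes a compact set containing a free sequence of length $\theta$. The construction follows Shapirovskii's method of irreducible maps; see [Ju].

For a family $\Phi$ of continuous functions $K\to[0,1]$, write $x\sim_\Phi y$ if all members of $\Phi$ agree at $x$ and $y$. The equivalence classes are compact.

**Claim.** *If $|\Phi|<\pi$, some closed nowhere dense set meets every $\sim_\Phi$-class.*

Let $p:K\to[0,1]^\Phi$ be the evaluation map. By compactness and Zorn's lemma, there is a minimal closed set $E$ with $p[E]=p[K]$. Suppose its interior $U$ is nonempty. For every nonempty open $U'\subseteq U$, minimality shows that $p[E\setminus U']$ is a proper closed subset of $p[K]$. So there is a basic open box $B$ with rational endpoints such that
$$\varnothing\ne E\cap p^{-1}[B]\subseteq U'.$$
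The nonempty sets $U\cap p^{-1}[B]$ thus form a $\pi$-base of $U$ of size at most $|\Phi|+\aleph_0<\pi$. This is impossible, and the Claim follows.

Write $\operatorname{coz}\psi=\{x:\psi(x)>0\}$. For each dense open $O$, choose a family $\Psi(O)$ of at most $\tau$ continuous functions $K\to[0,1]$ such that
$$O^*=\bigcup_{\psi\in\Psi(O)}\operatorname{coz}\psi$$
is a dense subset of $O$. A maximal disjoint family of nonempty cozero subsets of $O$ provides one.

Choose a continuous $\varphi:K\to[0,1]$ with $\varnothing\ne\operatorname{coz}\varphi\subseteq W$, and put
$$\Phi_0=\{\varphi\}\cup\bigcup_n\Psi(O_n),\qquad Y_0=\operatorname{coz}\varphi\cap\bigcap_nO_n^*.$$
Then $Y_0$ is a nonmeager subset of $Y$ and is a union of $\sim_{\Phi_0}$-classes.

Define increasing families $\Phi_\beta$, $\beta<\theta$, of size at most $\tau+\theta<\pi$, taking unions at limits. Write $\sim_\beta$ for $\sim_{\Phi_\beta}$. Given $\Phi_\beta$, use the Claim to choose a closed nowhere dense $E_\beta$ meeting every $\sim_\beta$-class, and put
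$$\Phi_{\beta+1}=\Phi_\beta\cup\Psi(K\setminus E_\beta),\qquad Q_\beta=(K\setminus E_\beta)^*.$$
The set $Q_\beta$ is dense and open, misses $E_\beta$, and is a union of $\sim_{\beta+1}$-classes. The sets
$$N_\beta=K\setminus\bigcup_{\beta\le\gamma<\theta}Q_\gamma$$
are closed, nowhere dense and increasing.

We check that $N_\beta$ meets every $\sim_\beta$-class $C$. Given $\beta\le\gamma_1<\dots<\gamma_m<\theta$, choose $y_1\in C\cap E_{\gamma_1}$. Then successively choose $y_{k+1}\in E_{\gamma_{k+1}}$ with $y_{k+1}\sim_{\gamma_{k+1}}y_k$. We have $y_m\in C$, and $y_m\sim_{\gamma_k+1}y_k$ for every $k$. So $y_m$ lies in none of $Q_{\gamma_1},\dots,Q_{\gamma_m}$. By compactness, $C\cap N_\beta\ne\varnothing$.

By Lemma 1, $\bigcup_\beta N_\beta$ is nowhere dense. Choose $x\in Y_0$ outside it. Then $I=\{\beta<\theta:x\in Q_\beta\}$ is unbounded in $\theta$. For $\beta\in I$, choose
$$\psi_\beta\in\Psi(K\setminus E_\beta)\ \text{ with }\psi_\beta(x)>0,\qquad x_\beta\in N_{\beta+1}\ \text{ with }x_\beta\sim_{\beta+1}x.$$
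Let $\beta,\gamma\in I$.

- If $\gamma<\beta$, then $x_\gamma\notin Q_\beta$, so $\psi_\beta(x_\gamma)=0$.
- If $\gamma\ge\beta$, then $\psi_\beta\in\Phi_{\gamma+1}$, so $\psi_\beta(x_\gamma)=\psi_\beta(x)>0$.

Hence $(x_\beta)_{\beta\in I}$ is a free sequence of length $\theta$. It lies in the $\sim_0$-class of $x$, which is a compact subset of $Y$.

Since $\alpha$ and $Y$ were arbitrary, each set $D_\alpha$ of Proposition 7 meets every test set in $K$. So $K$ is Baire $\mathfrak c$-resolvable, a contradiction.

Both cases are impossible. There is no bad compactum, and Theorem A follows. ∎

## 7. Proof of Theorem B

The condition $\kappa\le\Delta(X)$ is necessary because nowhere meager sets are dense.

For sufficiency, we first show by a Hamel basis argument that $\lambda^\omega$, with $\lambda$ infinite and discrete, is Baire $\lambda^{\aleph_0}$-resolvable. Identify it with $H=F^\omega$, where $F$ is a discrete vector space of size $\lambda$ over the two-element field.

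Let $H_0$ be the dense subspace of finitely supported sequences. Replacing each sequence by the sequence of codes of its initial segments produces $\lambda^{\aleph_0}$ pairwise eventually different sequences. So $H/H_0$ has size, and hence dimension, $\lambda^{\aleph_0}$.

Split a basis of a complement of $H_0$ into sets $B_n$, $n<\omega$, each of size $\lambda^{\aleph_0}$. Let $H_n$ be the span of $H_0\cup\bigcup_{k<n}B_k$. Since $H=\bigcup_nH_n$, some $H_n$ is nonmeager. If it were meager in a nonempty open set, translation by the dense subgroup $H_n$ would make it locally meager everywhere. It would then be meager by the Banach category theorem. Thus $H_n$ is nowhere meager, and so are its $\lambda^{\aleph_0}$ cosets.

Now fix a complete metric on $X$. Every nonempty open set contains a nonempty open $U$ all of whose nonempty open subsets have the same infinite weight $\lambda$. Each of these subsets contains $\lambda$ disjoint nonempty open sets. If $\operatorname{cf}\lambda>\omega$, this holds because a maximal $1/n$-separated subset has size $\lambda$ for some $n$. If $\operatorname{cf}\lambda=\omega$, first choose infinitely many disjoint nonempty open subsets, and then use separated sets in them of sizes cofinal in $\lambda$.

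We can therefore build nonempty open sets $U_s$, $s\in\lambda^{<\omega}$, with $U_\varnothing=U$, such that the sets $U_{s^\frown\xi}$, $\xi<\lambda$,

- are pairwise disjoint and have union dense in $U_s$, and
- have closures inside $U_s$ and diameters at most $2^{-|s|}$.

By completeness, $\bigcap_n\bigcup_{|s|=n}U_s$ is a dense copy of $\lambda^\omega$ in $U$. A nowhere meager subset of a dense subspace is nowhere meager in the whole space. So $U$ is Baire $\lambda^{\aleph_0}$-resolvable.

Since $\Delta(X)\le|U|\le\lambda^{\aleph_0}$, the set $U$ is Baire $\Delta(X)$-resolvable. Combining the partitions over a maximal disjoint family of such sets $U$ completes the proof. ∎

## 8. Proof of Theorem C

**(1)** Soundness holds for all Baire algebras. The passage from resolvability to completeness is that of [BF], and we recall it.

Suppose $X$ is Baire $\kappa$-resolvable, where $\kappa$ is infinite, and $\Gamma\nvdash\varphi$ in $\mathsf{S5}^\kappa$. A cluster of the canonical model makes $\Gamma$ true everywhere and $\varphi$ false somewhere. Keeping one witness for each formula true somewhere in it, we obtain such a cluster $C$ of size at most $\kappa$.

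Partition $X$ into nowhere meager sets $A_w$, $w\in C$. The map
$$S\longmapsto\Big[\bigcup_{w\in S}A_w\Big]\qquad(S\subseteq C)\tag{4}$$
is a Boolean embedding into $\mathbf{Baire}(X)$. It preserves $\Diamond$, since the image of each nonempty $S$ has closure $1$. Transferring the valuation gives the required countermodel. Theorems A and B now give the assertions about $\mathsf{S5}^{\mathfrak c}$ and $\mathsf{S5}^{\Delta(X)}$.

The logic $\mathsf{S5U}$ is strongly complete for countable disjoint unions of countable clusters [BF, Theorem 6.1]. Given a countermodel with clusters $C_i$, choose disjoint nonempty open sets $U_i\subseteq X$ with dense union, one for each cluster. This is possible because $X$ is crowded and Hausdorff. By Theorem A, partition each $U_i$ into sets $A_w$, $w\in C_i$, that are nowhere meager in $U_i$. Formula (4), now for $S\subseteq\bigcup_iC_i$, again defines an embedding preserving $\Diamond$. Being an injective Boolean homomorphism, it also preserves $\forall$.

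**(2)** If $x$ is isolated, then $[\{x\}]$ is an atom fixed by $\Diamond$. So $\Diamond p\wedge\Diamond\neg p$ never has value $1$. But $\{\Diamond p\wedge\Diamond\neg p\}\nvdash\bot$, as the two-point cluster shows. Hence strong completeness fails.

**(3)** If the isolated points are dense, every subset of $X$ differs from an open set by a nowhere dense set. Then $\Diamond$ is the identity on a nontrivial Boolean algebra, whose logic is $\mathsf{S5}+(\Diamond p\to p)$.

Otherwise $X$ has a nonempty crowded open subspace $U$, which is Čech-complete. The map $[A]\mapsto[A\cap U]$ is a homomorphism of $\mathbf{Baire}(X)$ onto $\mathbf{Baire}(U)$ preserving $\Diamond$. Every formula valid in $\mathbf{Baire}(X)$ is therefore valid in $\mathbf{Baire}(U)$, and belongs to S5 by (1). Soundness gives the converse. ∎
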